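\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\e{{\rm e}}
\renewcommand\Re{\operatorname{Re}}

\title{\bf Some examples of pseudoconvex domains and their Carath\'eodory
distance in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We construct a bounded pseudoconvex domain of $\C^2$,
with ${\cal C}^\infty$ boundary and a single weakly pseudoconvex point, which is
not complete for the Carath\'eodory distance, although it is complete for the
Kobayashi distance. This cannot happen for domains of finite type in $\C^2$. In
a variant, all bounded holomorphic functions extend continuously to an open
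piece of the boundary. We also show that the Carath\'eodory distance of a domain
of $\C^2$ need not define its topology; this was the one dimension left open by
Jarnicki, Pflug and Vigu\'e.
\medskip

\noindent\emph{Key-words}\/: Blaschke product; Carath\'eodory distance;
completeness; Hartogs domain; Kobayashi distance; peak function; pseudoconvex
domain.
\medskip

\noindent\emph{MSC~2020 numbers} -- \emph{Primary}\/: 32F45 --
\emph{Secondary}\/: 30J10 -- 32A38 -- 32T27 -- 32T40

\section{Introduction and notation}

\subsection{Introduction}

This paper deals with the following question: does a smoothly bounded
pseudoconvex domain of $\C^2$ carry enough bounded holomorphic functions to put
its boundary at infinite distance?
\medskip

For a domain $G \subseteq \C^n$, the \emph{Carath\'eodory pseudodistance} is:
\[
c_G (p, q) = \sup \big\{ \operatorname{artanh} |f (q)| \, ; \
f \colon G \to \D \text{ holomorphic}, \ f (p) = 0 \big\} \, .
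\]
It is a distance when $H^\infty (G)$ separates points, and it is dominated by
the Kobayashi pseudodistance:
\begin{equation} \label{ck}
c_G \leq k_G \, .
\end{equation}
A bounded domain is called \emph{Carath\'eodory complete}, or \emph{Kobayashi
complete}, if the corresponding metric space is complete.

A bounded domain all of whose boundary points are peak points is Carath\'eodory
complete. This covers the smoothly bounded planar domains, the strongly
pseudoconvex domains and, by Bedford and Forn{\ae}ss (\cite{BF}), the
pseudoconvex domains of finite type in $\C^2$. For the latter, Catlin
(\cite{Ca2}) proved that the infinitesimal metrics of Carath\'eodory and of
Kobayashi are even comparable.

Some regularity is needed. Sibony (\cite{Si}) found a pseudoconvex proper
subdomain of the bidisk whose bounded holomorphic functions all extend to the
bidisk. A ${\cal C}^\infty$ boundary rules out such an extension (\cite{Ca1},
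\cite{HS}), and it was long asked whether, for bounded domains:
\begin{equation} \label{question}
G \text{ pseudoconvex}, \ \partial G \text{ of class } {\cal C}^\infty
\quad \Longrightarrow \quad G \text{ Carath\'eodory complete}
\end{equation}
(see \cite{JP}, and \cite{Ed1}, Conjecture~1). Yu (\cite{Yu}) showed that a
boundary point may fail to be a peak point, even if the boundary contains no
analytic disk, but this does not decide completeness. Very recently, Edigarian
(\cite{Ed2}) gave a smooth counterexample to the analogous statement for $k_G$
(see \cite{Ro} for an earlier, non-smooth, one). By \eqref{ck}, the implication
\eqref{question} is thus false in full generality. Such an example owes its
incompleteness to a chain of analytic disks. It gives no information on
Kobayashi complete domains, where only a shortage of bounded holomorphic
functions can be at fault.

We show that \eqref{question} fails \emph{in dimension two, for a Kobayashi
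complete domain which is strongly pseudoconvex at all boundary points but one}
(Theorem~\ref{main}). In view of the positive results above, neither the
dimension nor the number of weakly pseudoconvex points can be lowered, and in
$\C^2$ the boundary cannot be made real-analytic.
\medskip

A second question concerns unbounded domains: if $c_G$ is a distance, does it
define the topology of $G$? The answer is positive for $n = 1$ and, by Jarnicki,
Pflug and Vigu\'e (\cite{JPV}), negative for $n \geq 3$. The case $n = 2$ is
left open in \cite{JP} (see \cite{Do1}, \cite{Do2} for recent work on this
topology). We answer it in the negative (Theorem~\ref{topology}).
\medskip

Our method comes from a paper of Li, Queff\'elec and Rodr{\'\i}guez-Piazza
(\cite{LQR}) on another subject, the approximation numbers of composition
operators on the bidisk. By expanding in powers of the second variable, they
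reduce an operator with triangular symbol to a sequence of one-variable
operators with weights $\psi^k$. The estimate of each one is shared between the
weight and a finite Blaschke product whose length is fitted to $k$. We apply
this scheme to a Hartogs domain $\{ |w| < \psi (z) \}$. The weight makes the
$k$-th coefficient of a bounded function small at the zeros of a Blaschke
product, and the Blaschke product carries this smallness to the center.

The use of subharmonic weights with narrow logarithmic wells is due to Sibony
(\cite{Si}). Smooth weights of this kind served Forn{\ae}ss and Sibony
(\cite{FS}) and Berndtsson (\cite{Be}) to disprove estimates for
$\bar\partial$. For that purpose, a sparse sequence of exponents $k$ is enough.
Here we need a gain for \emph{all} large exponents, summable over dyadic blocks.
\medskip

Section~\ref{sec: prelim} gathers the one-variable tools, including the
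construction of the weight. Section~\ref{sec: Hartogs} treats Hartogs domains.
Section~\ref{sec: isolated} contains the main result, in every dimension
$n \geq 2$. Section~\ref{sec: topology}, which can be read independently, is
devoted to the Carath\'eodory topology.

\subsection{Notation}

We write $\D$ for the open unit disk, $\T$ for the unit circle, and $D (a, r)$
for the open disk with center $a$ and radius $r$. For an open set
$G \subseteq \C^n$, $p \in G$ and $X \in \C^n$, the infinitesimal metrics of
Carath\'eodory and of Kobayashi are:
\begin{align*}
\gamma_G (p; X) & = \sup \{ |f' (p) X| \, ; \ f \colon G \to \D
\text{ holomorphic}, \ f (p) = 0 \} \, , \\
\kappa_G (p; X) & = \inf \{ t > 0 \, ; \ t \, g' (0) = X
\text{ for some holomorphic } g \colon \D \to G, \ g (0) = p \} \, .
\end{align*}
If $f \colon G \to \D$ is holomorphic, the Poincar\'e length of the image of a
path is at most the $\gamma_G$-length of that path. Hence $c_G (p, q)$ is at
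most the $\gamma_G$-length of any path from $p$ to $q$. We shall use two facts
about $k_G$.
\smallskip

(K1) $k_G (p, q)$ is the infimum of the $\kappa_G$-lengths of the piecewise
${\cal C}^1$ paths from $p$ to $q$ (\cite{Roy}).
\smallskip

(K2) If $G$ is bounded and $\partial G$ is ${\cal C}^2$ and strongly
pseudoconvex near $\xi$, then $k_G (p, q) \to \infty$ as $q \to \xi$, for each
$p \in G$ (\cite{FR}).
\smallskip

The following increasing function will measure our gain:
\[
\omega (\delta) = \exp \big[ - 10^{-4} \big( \log (1 / \delta) \big)^{1/3} \big]
\, , \qquad 0 < \delta \leq 1 \, .
\]
What matters is that:
\begin{equation} \label{Dini}
\int_0^1 \frac{\omega (\delta)}{\delta} \, d\delta < \infty
\qquad \text{and} \qquad \sum_{m \geq 0} \omega (4^{-m}) < \infty \, .
\end{equation}

By $x \lesssim y$ we mean $x \leq C y$, where $C$ depends only on the parameters
defining the domain, and $x \approx y$ stands for $x \lesssim y \lesssim x$.

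\section{Preliminary results in one variable} \label{sec: prelim}

\subsection{An estimate by a Blaschke product}

\begin{lemma} \label{Blaschke}
Let $0 < d < R$, let $M \geq 1$ be an integer, and let
$Z = \{ a \in \C \, ; \ a^M = d^M \}$. If $F$ is holomorphic near
$\overline{D} (0, R)$, then, for $|z| < d$:
\[
|F (z)| \leq \frac{2 d}{d - |z|} \, \bigg[ \max_{Z} |F|
+ \Big( \frac{d}{R} \Big)^M \max_{|\zeta| = R} |F (\zeta)| \bigg] \, .
\]
\end{lemma}

\begin{proof}
Set $q = (d / R)^M$ and:
\[
B (\zeta) = \frac{(\zeta / R)^M - q}{1 - q \, (\zeta / R)^M} \, .
\]
This Blaschke product of $D (0, R)$ has simple zeros at the points $a \in Z$,
with $|B' (a)| = M q / [d (1 - q^2)] \geq M q / d$. The triangle inequality for
the pseudo-hyperbolic distance gives $|B (z)| \leq 2 q$ for $|z| < d$. By the
residue theorem:
\[
F (z) = \sum_{a \in Z} \frac{B (z) \, F (a)}{B' (a) \, (z - a)}
+ \frac{B (z)}{2 \pi i} \int_{|\zeta| = R}
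\frac{F (\zeta)}{B (\zeta) \, (\zeta - z)} \, d\zeta \, .
\]
The sum has modulus at most $\frac{2 d}{d - |z|} \max_Z |F|$. As $|B| = 1$ on
the circle of integration, the last term has modulus at most
$\frac{2 q R}{R - |z|} \max_{|\zeta| = R} |F (\zeta)|$. It remains to note that
$\frac{R}{R - |z|} \leq \frac{d}{d - |z|}$.
\end{proof}

\subsection{A subharmonic function with wells at all scales}

We begin with a single well.

\begin{lemma} \label{well}
For each $\Lambda \geq 1$, there is $W_\Lambda \in {\cal C}^\infty (\C)$,
supported in $\overline{D} (0, 1/2)$, such that:
\[
- 1 = W_\Lambda (0) \leq W_\Lambda \leq 0 \, , \qquad
\Delta W_\Lambda \geq - \beta / \Lambda \, , \qquad
\| W_\Lambda \|_{{\cal C}^m} \leq C_m \, \e^{m \Lambda} \quad (m \geq 0) \, ,
\]
where $\beta$ and $C_m$ do not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\theta \colon \C \to [0, 1]$ be smooth, supported in
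$\overline{D} (0, 1/2)$, and equal to $1$ on $\overline{D} (0, 1/4)$. Set:
\[
\ell (\zeta) = \tfrac{1}{2} \log \big( |\zeta|^2 + \e^{- 2 \Lambda} \big)
\qquad \text{and} \qquad W_\Lambda = \theta \, \ell / \Lambda \, .
\]
The function $\ell$ is subharmonic, and $- \Lambda = \ell (0) \leq \ell \leq 0$
on the support of $\theta$. On the annulus $1/4 \leq |\zeta| \leq 1/2$, both
$\ell$ and $\nabla \ell$ are bounded independently of $\Lambda$, so:
\[
\Delta (\theta \ell) \geq 2 \, \nabla \theta \cdot \nabla \ell
+ \ell \, \Delta \theta \geq - \beta \, .
\]
Finally, $\ell (\zeta) = - \Lambda + \frac{1}{2} \log (1 + |\e^\Lambda \zeta|^2)$,
and the derivatives of positive order of $\log (1 + |\zeta|^2)$ are bounded on
$\C$. This gives the last estimate.
\end{proof}

Next, let $h (t) = t \, \e^{- 1 / t}$ for $t > 0$ and $h (t) = 0$ for
$t \leq 0$. This function is smooth and convex, it tends to $\infty$ at
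$+ \infty$, and for $t > 0$ we have $h' (t) > 0$ and $h'' (t) = t^{-4} h (t)$.
We fix a radius $b \geq 0$ and set:
\[
\chi (z) = h (|z| - b) \, .
\]
Then $\chi$ is smooth and convex on $\C$, it vanishes exactly for $|z| \leq b$,
and:
\begin{equation} \label{laplacian}
\Delta \chi (z) \geq (|z| - b)^{-4} \chi (z) > 0
\qquad \text{for } |z| > b \, .
\end{equation}
For $j \geq 1$, we put:
\[
d_j = b + \frac{1}{j} \, , \qquad
h_j = h \Big( \frac{1}{j} \Big) = \frac{\e^{- j}}{j} \, , \qquad
M_j = \lceil 2 \, j^{7/3} d_j \rceil \, ,
\]
and $Z_j = \{ a \in \C \, ; \ a^{M_j} = d_j^{M_j} \}$. We have:
\begin{equation} \label{ratio}
h_{j + 1} \leq h_j \leq 6 \, h_{j + 1} \, .
\end{equation}
For $j \geq 2$, since $d_{j - 1} - d_j \geq j^{-2}$ and $d_{j - 1} \leq 2 d_j$,
we also have:
\begin{equation} \label{gain}
\Big( \frac{d_j}{d_{j - 1}} \Big)^{M_j}
\leq \exp \Big( - M_j \, \frac{d_{j - 1} - d_j}{d_{j - 1}} \Big)
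\leq \exp (- j^{1/3}) \, .
\end{equation}

\begin{proposition} \label{weight}
There are an integer $j_0 \geq 2$ and a real-valued function
$u \in {\cal C}^\infty (\C)$ such that:
\smallskip

$1)$ $- 11 \chi \leq u \leq \chi$ on $\C$, and $u (z) = \chi (z)$ for
$|z| \geq b + 1$;
\smallskip

$2)$ $u - \chi / 2$ is subharmonic on $\C$;
\smallskip

$3)$ $u (a) = - h_j$ for all $a \in Z_j$ and all $j \geq j_0$.
\end{proposition}

\begin{proof}
Let $\sigma_j = j^{- 7/3} / 4$ and $\Lambda_j = j^{3/4}$. Since
$2 \leq M_j \leq 3 \, j^{7/3} d_j$, two distinct points of $Z_j$ are at distance
at least:
\[
2 d_j \sin (\pi / M_j) \geq 4 d_j / M_j > 2 \sigma_j \, .
\]
Moreover, $d_j - d_{j + 1} \geq 1 / (2 j^2) > \sigma_j + \sigma_{j + 1}$. Hence
the disks $D (a, \sigma_j)$, for $a \in Z_j$ and $j \geq 2$, are pairwise
disjoint, and $D (a, \sigma_j)$ lies in the annulus
$d_{j + 1} < |z| < d_{j - 1}$. On this disk, \eqref{laplacian} and \eqref{ratio}
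give:
\begin{equation} \label{on disk}
\chi \geq h_j / 6 \qquad \text{and} \qquad
\Delta \chi \geq (j - 1)^4 h_j / 6 \geq j^4 h_j / 96 \, .
\end{equation}

With $j_0$ to be chosen, we define:
\begin{equation} \label{def u}
u = \chi + \sum_{j \geq j_0} u_j \, , \qquad
u_j (z) = 2 h_j \sum_{a \in Z_j}
W_{\Lambda_j} \Big( \frac{z - a}{\sigma_j} \Big) \, .
\end{equation}
The supports being disjoint, we have:
\[
\| u_j \|_{{\cal C}^m} \leq 2 \, C_m \, (4 j^{7/3})^m \exp (m j^{3/4} - j) \, .
\]
The series therefore converges in every ${\cal C}^m$, and $u$ is smooth.

Outside our disks, $u = \chi$. On $D (a, \sigma_j)$, we have
$0 \geq u_j \geq - 2 h_j \geq - 12 \chi$. This proves $1)$. At $a \in Z_j$, we
get $u (a) = h_j - 2 h_j$, which is $3)$. Lastly:
\[
\Delta u_j \geq - \frac{2 \beta \, h_j}{\Lambda_j \, \sigma_j^2}
= - 32 \, \beta \, j^{- 1/12} \, j^4 h_j \, .
\]
We choose $j_0$ such that $32 \, \beta \, j_0^{- 1/12} \leq 1 / 192$. By
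\eqref{on disk}, we then have $\Delta u_j \geq - \Delta \chi / 2$ on
$D (a, \sigma_j)$ for $j \geq j_0$, and $2)$ follows.
\end{proof}

In particular, $u$ is subharmonic, it vanishes for $|z| \leq b$, and
$\Delta u >0$ for $|z| > b$.

\section{The Hartogs case} \label{sec: Hartogs}

Let $A \geq 1$. The set $D_A = \{ z \in \C \, ; \ A \chi (z) < 1 \}$ is an open
disk centered at $0$, on which the weight $\psi = \sqrt{1 - A u}$ is positive.
We study the Hartogs domain:
\[
H_A = \{ (z, w) \in D_A \times \C \, ; \ |w| < \psi (z) \} \, .
\]
The parameter $A$ will only serve to localize. As $\psi (z) = 1$ for
$|z| \leq b$, the compact set:
\[
K = \{ (z, w) \, ; \ |z| \leq b \, , \ |w| \leq 1 \}
\]
is contained in $\overline{H_A}$, and its points with $|w| = 1$ lie on
$\partial H_A$.

\subsection{General facts}

Every $f \in H^\infty (H_A)$ has a locally uniformly convergent expansion:
\[
f (z, w) = \sum_{k \geq 0} f_k (z) \, w^k \, ,
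\]
where $f_k$ is holomorphic on $D_A$ and $|f_k| \, \psi^k \leq \| f \|_\infty$.
We thus meet the sequence of weights $\psi^k$, as in \cite{LQR}. Having no
orthogonality at our disposal, we group the terms in dyadic blocks.

The Fej\'er mean $S_N f = \sum_{k < N} (1 - k / N) f_k \, w^k$ is an average of
the rotated functions $f (z, \e^{i t} w)$, so
$\| S_N f \|_\infty \leq \| f \|_\infty$. We set:
\[
V_N = 2 S_{2 N} - S_N \qquad \text{and} \qquad P_N = V_{2 N} - V_N \, .
\]
Then $\| P_N f \|_\infty \leq 6 \, \| f \|_\infty$, only powers $w^k$ with
$N \leq k \leq 4 N$ occur in $P_N f$, and, locally uniformly on $H_A$:
\begin{equation} \label{blocks}
f = f_0 + f_1 w + \sum_{N = 1, 2, 4, 8, \ldots} P_N f \, .
\end{equation}
Each block behaves like a single term, in the following sense.

\begin{lemma} \label{block}
Let $g (z, w) = \sum_{k = N}^{4 N} g_k (z) \, w^k$ be holomorphic and bounded by
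$1$ on $H_A$. Then, for $z \in D_A$ and $|w| = 1$:
\[
|g (z, w)| \leq \max \big[ \psi (z)^{- N}, \psi (z)^{- 4 N} \big] \, .
\]
\end{lemma}

\begin{proof}
The polynomial $g (z, \cdot)$ is bounded by $1$ on the circle $|w| = \psi (z)$.
If $\psi (z) \geq 1$, apply the maximum principle to $w^{- N} g$ inside this
circle. If $\psi (z) < 1$, apply it to $w^{- 4 N} g$, which is holomorphic at
infinity, outside this circle.
\end{proof}

\subsection{Upper bounds}

The next estimate is the heart of the paper.

\begin{proposition} \label{decay}
For $N \geq 1$ and $g$ as in Lemma~\ref{block}, we have:
\[
\max_K |g| \lesssim \omega (N^{-2}) \, .
\]
\end{proposition}

\begin{proof}
Let $j$ be the least positive integer such that:
\begin{equation} \label{choice}
A N h_j \leq j^{1/3} / 48 \, .
\end{equation}
It tends to infinity with $N$. Since $|g| \leq 1$ on $K$, we may discard
finitely many values of $N$ and assume that $j \geq j_0$ and
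$A h_{j - 1} \leq 1/2$. In particular, $\overline{D} (0, d_{j - 1}) \subseteq D_A$.
The minimality of $j$ and \eqref{ratio} give:
\begin{equation} \label{lower}
A N h_j \geq A N h_{j - 1} / 6 \geq (j - 1)^{1/3} / 288 \geq j^{1/3} / 576 \, .
\end{equation}

We fix $w \in \T$ and apply Lemma~\ref{Blaschke} to $F = g (\cdot, w)$, with
$d = d_j$, $R = d_{j - 1}$ and $M = M_j$. There are two terms to estimate.
\smallskip

\noindent{\sl On the set $Z_j$}, the gain comes from the weight. There,
$\psi^2 = 1 + A h_j \geq \exp (A h_j / 2)$, so that Lemma~\ref{block} and
\eqref{lower} yield:
\[
\max_{Z_j} |F| \leq \exp (- A N h_j / 4) \leq \exp (- j^{1/3} / 2304) \, .
\]

\noindent{\sl On the circle $|\zeta| = d_{j - 1}$}, the gain comes from the
Blaschke product. There, $u \leq \chi = h_{j - 1}$, so that:
\[
\psi^2 \geq 1 - A h_{j - 1} \geq \exp (- 2 A h_{j - 1})
\geq \exp (- 12 A h_j) \, .
\]
Lemma~\ref{block} and \eqref{choice} yield
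$|F| \leq \exp (24 A N h_j) \leq \exp (j^{1/3} / 2)$ on this circle. By
\eqref{gain}:
\[
\Big( \frac{d_j}{d_{j - 1}} \Big)^{M_j} \max_{|\zeta| = d_{j - 1}} |F (\zeta)|
\leq \exp (- j^{1/3} / 2) \, .
\]

For $|z| \leq b$, we have $d_j / (d_j - |z|) \leq j b + 1$, and
Lemma~\ref{Blaschke} gives:
\[
|g (z, w)| \leq 4 \, (j b + 1) \exp (- j^{1/3} / 2304)
\lesssim \exp (- j^{1/3} / 5000) \, .
\]
This bound extends to $|w| \leq 1$ by the maximum principle. Finally,
\eqref{choice} implies $N \leq j^{4/3} \e^j \leq \e^{2 j}$. Hence
$(\log N^2)^{1/3} \leq 2 j^{1/3}$, that is,
$\exp (- j^{1/3} / 5000) \leq \omega (N^{-2})$.
\end{proof}

\begin{theorem} \label{Hartogs}
Let $f$ be holomorphic and bounded by $1$ on $H_A$. Then:
\smallskip

$1)$ the restriction of $f$ to $K \cap H_A$ extends continuously to $K$;
\smallskip

$2)$ for $|z| \leq b$ and $|w| = 1 - \delta$, with $0 < \delta \leq 1$, we have:
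\[
\Big| \frac{\partial f}{\partial w} (z, w) \Big|
\lesssim \frac{\omega (\delta)}{\delta} \, .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{decay} and \eqref{Dini}, the series \eqref{blocks} converges
normally on $K$, which gives $1)$.

For $2)$, fix $z$ with $|z| \leq b$. Bernstein's inequality gives
$|\partial_w P_N f (z, \cdot)| \lesssim N \omega (N^{-2})$ on $\T$. This
polynomial vanishes at $0$ to order at least $N - 1$, and $|f_1 (z)| \leq 1$.
Hence, with $r = 1 - \delta$ and $N$ running over the powers of $2$:
\[
|\partial_w f (z, w)| \lesssim 1 + \sum_N N \, r^{N - 1} \omega (N^{-2}) \, .
\]
The terms with $N \leq \delta^{- 1/2}$ contribute at most $2 \, \delta^{- 1/2}$.
For the other ones, $\omega (N^{-2}) \leq \omega (\delta)$. Moreover,
$N r^{N - 1} \leq 2 \sum_{N / 2 \leq k < N} r^k$ for $N \geq 2$, so that
$\sum_N N r^{N - 1} \leq 2 / \delta$. We get:
\[
|\partial_w f (z, w)| \lesssim \delta^{- 1/2} + \omega (\delta) / \delta \, ,
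\]
and we conclude by noting that $\delta^{1/2} \lesssim \omega (\delta)$.
\end{proof}

\subsection{Some remarks}

We take here $A = 1$. For $|z| \leq b + 1$, we have $u \leq \chi \leq 1 / \e$.
For $|z| \geq b + 1$, the function $u = \chi$ is radial, with positive radial
derivative. Therefore:
\[
H_1 = \{ (z, w) \in \C^2 \, ; \ |w|^2 + u (z) < 1 \} \, ,
\]
and the gradient of the plurisubharmonic function $|w|^2 + u (z)$ does not
vanish on $\partial H_1$. So $H_1$ is a bounded pseudoconvex domain with
${\cal C}^\infty$ boundary.
\medskip

{\bf 1.} For $b = 1$, the part of $H_1$ above $\D$ is exactly the bidisk, and
Theorem~\ref{Hartogs} gives the following smooth counterpart of Sibony's
example.

\begin{theorem} \label{open piece}
There is a bounded pseudoconvex domain $H \subseteq \C^2$ with ${\cal C}^\infty$
boundary such that $\D \times \T$ is an open subset of $\partial H$ and every
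$f \in H^\infty (H)$ extends continuously to $H \cup (\D \times \T)$.
\end{theorem}

{\bf 2.} For $b = 0$, the map $\varphi (w) = (0, w)$ is a proper embedding of
$\D$ into $H_1$, transversal to the boundary. Yet the composition operator
$C_\varphi \colon H^\infty (H_1) \to H^\infty (\D)$ is compact. Indeed, by
Proposition~\ref{decay}, it is the norm limit of the finite rank operators
$f \mapsto (V_{2^m} f) \circ \varphi$.

\section{The case of an isolated weakly pseudoconvex point}
\label{sec: isolated}

We now take $b = 0$. The weakly pseudoconvex points of $H_1$ then form the
circle $\{ 0 \} \times \T$. Since upper bounds for $\gamma$ pass to larger
domains, we may push the boundary outwards while keeping one point of this
circle fixed.

For $n \geq 2$, we write the points of $\C^n$ as
$(z, s, z') \in \C \times \C \times \C^{n - 2}$, the variable $z'$ being absent
if $n = 2$. We set $p_\delta = (0, - \delta, 0)$ and $\nu = (0, 1, 0)$. Our main
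result is the following.

\begin{theorem} \label{main}
For every $n \geq 2$, there is a bounded pseudoconvex domain
$\Omega \subseteq \C^n$, with ${\cal C}^\infty$ boundary and
$0 \in \partial \Omega$, such that:
\smallskip

$1)$ $\Omega$ has a plurisubharmonic defining function and is strongly
pseudoconvex at every boundary point other than $0$;
\smallskip

$2)$ for every open neighborhood $U$ of $0$ in $\C^n$, there is a constant $C_U$
such that, for all small $\delta > 0$:
\[
\gamma_{\Omega \cap U} (p_\delta; \nu)
\leq C_U \, \frac{\omega (\delta)}{\delta} \, ;
\]

$3)$ $\Omega$ is not Carath\'eodory complete, and $0$ is not a local peak point;
\smallskip

$4)$ $\Omega$ is Kobayashi complete, and
$\kappa_\Omega (p_\delta; \nu) \approx 1 / \delta$ for $0 < \delta \leq 1$.
\end{theorem}

\begin{proof}
With $u$ given by Proposition~\ref{weight}, we set $\Omega = \{ \varrho < 0 \}$,
where:
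\begin{equation} \label{defining}
\varrho (z, s, z') = 2 \Re s + u (z) + \frac{|s|^2}{2} + \frac{|z s|^2}{8}
+ \| z' \|^2 \, .
\end{equation}
If $\lambda (z) = (4 + |z|^2) / 8$, this can be written:
\[
\varrho = \lambda \, \Big| s + \frac{1}{\lambda} \Big|^2 + \| z' \|^2
+ u - \frac{1}{\lambda} \, .
\]
For $|z| \leq 1$, we have $u - 1 / \lambda \leq 1 / \e - 8 / 5 < 0$. For
$|z| \geq 1$, the function $u - 1 / \lambda$ is radial, has positive radial
derivative, and tends to $\infty$. So $\Omega$ lies above a disk of the
$z$-plane, and its fibers are ellipsoids centered at $(- 1 / \lambda (z), 0)$.
In particular, $\Omega$ is bounded and connected. At a point where $\varrho$ and
its derivatives in $s$ and $z'$ vanish, we have $s = - 1 / \lambda$, $z' = 0$
and $u = 1 / \lambda$; then $|z| > 1$ and
$\partial_z \varrho = \partial_z (u - 1 / \lambda) \neq 0$. Hence
$\partial \Omega$ is of class ${\cal C}^\infty$. The slice
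$\Omega \cap \{ z = 0, z' = 0 \}$ is the disk $|s + 2| < 2$, so
$0 \in \partial \Omega$ and $p_\delta \in \Omega$ for $0 < \delta \leq 1$.
\medskip

$1)$ The Levi form of $\varrho$ in the direction $(X, Y, X')$ is:
\[
\frac{\Delta u (z)}{4} \, |X|^2 + \frac{|Y|^2}{2} + \frac{|s X + z Y|^2}{8}
+ \| X' \|^2 \, .
\]
It is non-negative, and positive definite unless $z = s = 0$. The only boundary
point with $z = s = 0$ is the origin.
\medskip

$2)$ For $A \geq 1$, consider the map:
\[
\Phi_A (z, w) = \Big( z, \frac{w - 1}{A} , 0 \Big) \, , \qquad (z, w) \in H_A \, .
\]
Since $h (2) > 1$, we have $|z| < 2$ on $H_A$, hence
$\lambda (z) \leq 1 \leq A$. With $s = (w - 1) / A$, we get:
\[
\varrho \circ \Phi_A \leq 2 \Re s + A \, |s|^2 + u (z)
= \frac{|w|^2 - \psi (z)^2}{A} < 0 \, .
\]
Thus $\Phi_A (H_A) \subseteq \Omega$. On $H_A$, we also have $\chi (z) < 1 / A$
and $|w|^2 < 1 + 11 A \chi (z) < 12$. So $\Phi_A (H_A)$ shrinks to the origin as
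$A \to \infty$, and we can fix $A$ such that $\Phi_A (H_A) \subseteq U$.

Let $f \colon \Omega \cap U \to \D$ be holomorphic and let $0 < \delta < 1 / A$.
Since $p_\delta = \Phi_A (0, 1 - A \delta)$, Theorem~\ref{Hartogs} gives, with a
constant depending on $A$:
\[
|f' (p_\delta) \, \nu| = A \, |\partial_w (f \circ \Phi_A) (0, 1 - A \delta)|
\lesssim \frac{\omega (A \delta)}{\delta} \, .
\]
By the subadditivity of $x \mapsto x^{1/3}$, we have
$\omega (A \delta) \leq \omega (\delta) / \omega (1 / A)$, and $2)$ follows.
\medskip

$3)$ By $2)$ and \eqref{Dini}, the path $\delta \mapsto p_\delta$,
$0 < \delta \leq \delta_0$, has finite $\gamma_{\Omega \cap U}$-length if
$\delta_0$ is small. Taking $U = \C^n$, we see that $(p_{1 / m})_m$ is a Cauchy
sequence for $c_\Omega$. As $\Omega$ is bounded, $c_\Omega$ dominates a multiple
of the Euclidean distance. The only possible limit is therefore $0$, which is
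not in $\Omega$.

For an arbitrary $U$ and any holomorphic $f \colon \Omega \cap U \to \D$, the
path $\delta \mapsto f (p_\delta)$ has finite Poincar\'e length. It stays in a
compact subset of $\D$, so $f$ does not peak at $0$.
\medskip

$4)$ We use the function:
\[
E (z, s, z') = \chi (z) + |s| \, .
\]
It is positive on $\Omega$, because $\varrho \geq 0$ when $z = s = 0$. We need
the following lemma, whose proof is given below.

\begin{lemma} \label{disks}
For every holomorphic map $g = (g_1, g_2, \ldots) \colon \D \to \Omega$, we
have:
\[
h' \big( |g_1 (0)| \big) \, |g_1' (0)| + |g_2' (0)|
\lesssim E \big( g (0) \big) \, .
\]
\end{lemma}

Let $\tau$ be a piecewise ${\cal C}^1$ path in $\Omega$. The function
$\log (E \circ \tau)$ is Lipschitz and, by Lemma~\ref{disks}:
\[
\Big| \frac{d}{dt} \log E \big( \tau (t) \big) \Big|
\lesssim \kappa_\Omega \big( \tau (t); \tau' (t) \big)
\quad \text{almost everywhere.}
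\]
By (K1), it follows that:
\[
\big| \log E (p) - \log E (q) \big| \lesssim k_\Omega (p, q) \, ,
\qquad p, q \in \Omega \, .
\]
Hence $k_\Omega (p, q) \to \infty$ as $q \to 0$. By $1)$ and (K2), the same
holds when $q$ tends to any other boundary point. The balls of $k_\Omega$ are
therefore relatively compact in $\Omega$ and, $k_\Omega$ being continuous,
$\Omega$ is Kobayashi complete.

Since $E (p_\delta) = \delta$, Lemma~\ref{disks} also gives
$1 / \delta \lesssim \kappa_\Omega (p_\delta; \nu)$. The disk
$\zeta \mapsto p_\delta + \delta \zeta \, \nu$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disks}]
Let $\varepsilon = E \big( g (0) \big)$ and $v = \varrho - \chi / 2$. By
Proposition~\ref{weight} and \eqref{defining}, $v$ is plurisubharmonic and, on
$\Omega$:
\[
- 12 E \leq - 2 |s| - 12 \chi \leq v < - \chi / 2 \, .
\]
The sub-mean value inequality for $v \circ g$ gives, for $0 < r < 1$:
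\[
\frac{1}{2 \pi} \int_0^{2 \pi} \chi \big( g_1 (r \e^{i t}) \big) \, dt
\leq - 2 \, v \big( g (0) \big) \leq 24 \, \varepsilon \, .
\]
Now $\chi \circ g_1$ is non-negative and subharmonic. Majorizing it by its
Poisson integral and letting $r \to 1$, we obtain:
\begin{equation} \label{half}
\chi \circ g_1 \leq 72 \, \varepsilon \quad \text{on } D (0, 1/2) \, .
\end{equation}

Let $t_0 = |g_1 (0)|$, and define $T > 0$ by $h (T) = 72 \, \varepsilon$. By
\eqref{half}, we have $|g_1| \leq T$ on $D (0, 1/2)$, and the Schwarz--Pick lemma
gives:
\[
|g_1' (0)| \leq 2 \, \frac{T^2 - t_0^2}{T} \leq 4 \, (T - t_0) \, .
\]
By convexity, $h' (t_0) (T - t_0) \leq h (T)$. Hence
$h' (t_0) \, |g_1' (0)| \leq 288 \, \varepsilon$.

Finally, $2 \Re s < - u (z) \leq 11 \chi (z)$ on $\Omega$. By \eqref{half}, the
function $396 \, \varepsilon - g_2$ has positive real part on $D (0, 1/2)$, and
therefore:
\[
|g_2' (0)| \leq 4 \, \big( 396 \, \varepsilon - \Re g_2 (0) \big)
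\leq 1588 \, \varepsilon \, . \qedhere
\]
\end{proof}

\noindent{\bf Remark.} Theorem~\ref{main} gives
$\gamma_\Omega (p_\delta; \nu) / \kappa_\Omega (p_\delta; \nu)
\lesssim \omega (\delta)$, which tends to $0$. So Catlin's comparison of these
metrics in $\C^2$ (\cite{Ca2}) is destroyed by a single point of infinite type.

\section{The Carath\'eodory topology} \label{sec: topology}

Vigu\'e (\cite{Vi}) glued disks together to obtain a complex space whose
Carath\'eodory distance does not define its topology. The domains of \cite{JPV}
are obtained by embedding such a space in $\C^3$ and thickening it. We follow
the same plan. What is new is that, with the Blaschke products of
Lemma~\ref{Blaschke}, the disks can be taken to be graphs in $\C^2$, if we only
ask that their union be \emph{locally} closed.

We shall use three classical results.
\smallskip

(S1) A reduced one-dimensional complex space without compact irreducible
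components is Stein (\cite{Na}).
\smallskip

(S2) A closed analytic subset of an open set $U \subseteq \C^n$ which is Stein
has a Stein open neighborhood in $U$ (\cite{Siu}).
\smallskip

(S3) A holomorphic function on a closed analytic subset of a Stein manifold
extends holomorphically to this manifold (Cartan's Theorem~B).

\begin{theorem} \label{topology}
There are a pseudoconvex domain $G \subseteq \C^2$ containing $0$, and points
$q_m \in G$, such that:
\smallskip

$1)$ $H^\infty (G)$ separates the points of $G$, so that $c_G$ is a distance;
\smallskip

$2)$ $\| q_m \| \to \infty$, whereas $c_G (0, q_m) \to 0$.
\end{theorem}

\begin{proof}
For $m \geq 1$, let $t_m = 1 - \frac{1}{2 m}$ and $r_m = 1 - \frac{1}{2 m + 1}$,
so that $t_m < r_m < t_{m + 1}$. We choose integers $k_m \geq 1$ with
$(t_m / r_m)^{k_m} \leq 1 / m$, and set:
\[
g_m (z) = A_m \, (z^{k_m} - t_m^{k_m}) \, .
\]
Here $A_1 = 1$ and, for $m \geq 2$, the constant $A_m > 0$ is taken so large
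that:
\begin{equation} \label{apart}
|g_m (z)| \geq m + \max_{l < m} |g_l (z)| \qquad \text{for } |z| \leq r_{m - 1} \, .
\end{equation}
This is possible because $r_{m - 1} < t_m$. Let:
\[
X_0 = \D \times \{ 0 \} \, , \qquad
X_m = \{ (z, g_m (z)) \, ; \ |z| < r_m \} \, , \qquad
X = \bigcup_{m \geq 0} X_m \, .
\]

By \eqref{apart}, the compact sets $\overline{X_m}$, $m \geq 1$, are pairwise
disjoint and form a locally finite family in $\D \times \C$. The disk $X_m$
meets $X_0$, transversally, at the $k_m$ zeros of $g_m$, and its boundary curve
$\Gamma_m = \overline{X_m} \setminus X_m$ does not meet $X_0$. Hence $X$ is a
connected closed analytic curve in the open set:
\[
U = (\D \times \C) \setminus \bigcup_{m \geq 1} \Gamma_m \, .
\]
Its only singularities are ordinary double points, so a function on $X$ is
holomorphic as soon as its restriction to each $X_m$ is. By (S1) and (S2), $X$
has a Stein open neighborhood $V \subseteq U$. We now shrink $V$.

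\begin{lemma} \label{thicken}
There is a pseudoconvex domain $G$, with $X \subseteq G \subseteq V$, whose
points are separated by $H^\infty (G)$.
\end{lemma}

\begin{proof}
We first check that two distinct points $p, q \in V$ are separated by a
holomorphic function on $V$ which is bounded on $X$. If one of them, say $p$, is
not in $X$, (S3) gives a function equal to $1$ at $p$ and to $0$ on
$X \cup \{ q \}$. If both are in $X$ and have different first coordinates, we
use the function $z$. In the remaining case, one of them, say $p$, has a
non-zero second coordinate $w$. Then $p \in X_m$ for some $m \geq 1$, and
$q \notin X_m$, since $X_m$ is a graph. The function equal to $w$ on $X_m$ and
to $0$ on the other disks is holomorphic and bounded on $X$, and it separates
$p$ from $q$. We extend it to $V$ by (S3).

By the Lindel\"of property of $\{ (p, q) \in V^2 \, ; \ p \neq q \}$, a sequence
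$(F_l)$ of such functions separates all the points of $V$. Let $(L_l)$ be an
increasing sequence of compact subsets of $V$ whose interiors cover $V$.
Multiplying $F_l$ by a constant, we may assume that $|F_l| \leq 1/2$ on
$X \cup L_l$. Let:
\[
G' = \{ p \in V \, ; \ |F_l (p)| < 1 \text{ for all } l \} \, .
\]
Near any point of $V$, all but finitely many of these conditions are
automatically satisfied, so $G'$ is open. Being an open intersection of
pseudoconvex open sets, it is pseudoconvex. We take for $G$ its component which
contains $X$.
\end{proof}

It remains to prove $2)$. Let $q_m = (0, g_m (0))$. By \eqref{apart},
$\| q_m \| \geq m$ for $m \geq 2$. Let $f \colon G \to \D$ be holomorphic, with
$f (0) = 0$. The function:
\[
F (z) = f \big( z, g_m (z) \big) - f (z, 0)
\]
is holomorphic and bounded by $2$ on $D (0, r_m)$, and it vanishes at the $k_m$
zeros of $g_m$, all of modulus $t_m$. Dividing it by the corresponding Blaschke
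product of $D (0, r_m)$, we get:
\[
|f (q_m)| = |F (0)| \leq 2 \, (t_m / r_m)^{k_m} \leq 2 / m \, .
\]
Hence $\tanh c_G (0, q_m) \leq 2 / m$, and the theorem is proved.
\end{proof}

\end{document}
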